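# Exact density profiles and a maximal-flow principle for multi-lane transport with rare switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study totally asymmetric exclusion on $n$ parallel lanes of length $L$, with open boundaries and symmetric lane switching at rates of order $1/L$. For two lanes, Reichenbach, Frey and Franosch obtained the stationary state in a mean-field approximation and inferred its exactness from simulations. We prove exactness for any number of lanes, any connected switching graph and lane-dependent speeds, with or without attachment and detachment. The limiting profile is deterministic except possibly on a coexistence set. When particles are conserved in the bulk, the current solves a convex maximal-flow problem for all boundary rates. This determines the anomalous region, where the current is smaller than the capacities of both boundaries. For two lanes we find this region and its current explicitly. For $n$ lanes of equal speed we determine, up to universal constants, the switching rate at which it disappears.

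## 1. Introduction

Driven lattice gases with open ends are basic models for the traffic of ribosomes, molecular motors and vehicles. Their bulk state can change abruptly when a boundary rate is varied [1]. For the totally asymmetric simple exclusion process (TASEP) on one lane, these transitions are known exactly [2,3]. They obey an extremal current principle [4], which Bahadoran proved for a class of attractive systems with one conserved density [5].

New phases appear when each particle undergoes a few additional events during its passage. Rare attachment and detachment can pin a domain wall in the bulk [6,7]. Reichenbach, Frey and Franosch found that rare switching between two lanes does the same in one of the lanes [8,9]. Their phase diagrams rest on a mean-field closure, checked by simulation. They are organized by the rule $J=\min(J_{\rm IN},J_{\rm EX})$, which equates the current with the smaller of the two boundary capacities. Ref. [9] notes that this rule fails in a small anomalous region near certain multicritical points, but determines neither the region nor its current.

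Later work treated delocalized walls [10], antiparallel lanes [11], three lanes [12] and general multi-lane systems [13], by mean-field, domain-wall or stability arguments. The closest rigorous results concern other regimes. Xu and Zhao derive the time evolution of one open lane with attachment and detachment [14]. They add a diverging symmetric hopping rate and let the exchange rates diverge at the ends. Amir, Bahadoran, Busani and Saada derive the time evolution of infinite lanes when switching is much faster than $1/L$, so that only one density survives [15]. Neither work treats the stationary state of the open system.

In this work we determine that stationary state without a closure assumption. We prove that the profiles of [9] are exact, and we extend the theory to many lanes and to attachment and detachment, two of the directions proposed there. We also replace the rule $J=\min(J_{\rm IN},J_{\rm EX})$ by a variational principle that has no exceptions.

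The key observation is that symmetric switching acts linearly on the densities. The integrated densities therefore obey a weakly coupled system of Hamilton–Jacobi equations with a comparison principle. Several ingredients are borrowed. Comparison for such systems goes back to [16], and the description of their growth rate by subsolutions is part of weak KAM theory [17]. Our boundary conditions are of the flux-limited type [18]. The passage from monotone height dynamics to a continuum equation follows ideas of [19–21].

Section 2 defines the model, and Section 3 gives its continuum limit. Section 4 contains the results for $n$ lanes, and Section 5 the two-lane phase diagram. The microscopic estimates and the comparison principle are proved in the appendices.

## 2. The model

### 2.1. Dynamical rules

Let $\eta_k(i)\in\{0,1\}$ be the occupation of site $i\in\{1,\dots,L\}$ on lane $k\in\{1,\dots,n\}$. Subject to exclusion, particles

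1. enter lane $k$ at site $1$ at rate $v_k\alpha_k$;
2. leave it from site $L$ at rate $v_k\beta_k$;
3. hop one site to the right at rate $v_k$;
4. switch to the same site of lane $l$ at rate $\Omega_{kl}/L$;
5. attach to each site at rate $a_k/L$ and detach at rate $d_k/L$.

We assume $v_k,\alpha_k,\beta_k>0$, $a_k,d_k\ge0$ and $\Omega_{kl}=\Omega_{lk}\ge0$. The pairs with $\Omega_{kl}>0$ are required to form a connected graph. The process is irreducible and has a unique stationary state, with averages $\langle\cdot\rangle$.

We call the model *conservative* if all $a_k$ and $d_k$ vanish. The model of [9] is the conservative case with $n=2$ and $v_1=v_2=1$. Throughout,

$$f_k(\rho)=v_k\rho(1-\rho),\qquad (\Lambda y)_k=\sum_l\Omega_{kl}(y_l-y_k),\qquad M=\Lambda-\operatorname{diag}(\kappa),$$

where $\kappa_k=a_k+d_k$.

### 2.2. Symmetry and monotonicity

Exchanging particles with holes and left with right maps the model to itself, with $\alpha\leftrightarrow\beta$ and $a\leftrightarrow d$.

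We realize the dynamics by independent Poisson clocks. A switching clock exchanges the contents of two sites. Copies of the process driven by the same clocks remain ordered site by site if they are ordered initially.

## 3. Currents and the continuum limit

### 3.1. Balance equations and admissible profiles

Bond $i$ joins sites $i$ and $i+1$, with bonds $0$ and $L$ representing entrance and exit. Let $j^L_k(i)$ be the stationary mean current through bond $i$ of lane $k$. The quadratic terms in the net switching rate cancel, so that exactly

$$j^L(i)-j^L(i-1)=L^{-1}\big(M\langle\eta(i)\rangle+a\big).\tag{1}$$

Following [9], put $\alpha_k^{\rm eff}=\min(\alpha_k,\frac12)$ and $\beta_k^{\rm eff}=\min(\beta_k,\frac12)$. Define the capacities

$$C_k(0)=f_k(\alpha_k^{\rm eff}),\qquad C_k(1)=f_k(\beta_k^{\rm eff}),\qquad C_k(x)=v_k/4\quad(0<x<1).$$

Their sums over $k$ are denoted by $J_{\rm IN}$, $J_{\rm EX}$ and $J_{\rm MC}$, respectively.

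Let $\rho:[0,1]\to[0,1]^n$ be measurable and $j:[0,1]\to\mathbb R^n$ Lipschitz. The pair $(\rho,j)$ is **feasible** if

$$j'=M\rho+a\ \text{ and }\ j_k\le f_k(\rho_k)\ \text{ a.e.},\qquad j_k(0)\le C_k(0),\quad j_k(1)\le C_k(1).\tag{2}$$

A profile $\rho$ is **admissible** if it belongs to a feasible pair with $j_k=f_k(\rho_k)$ a.e., and if for each $k$:

- **(A1)** On every interval where $j_k<v_k/4$, the sign of $\rho_k-\frac12$ is nondecreasing, up to a null set.
- **(A2)** If $j_k(0)<C_k(0)$, then $\rho_k(0+)>\frac12$. If $j_k(1)<C_k(1)$, then $\rho_k(1-)<\frac12$.

The one-sided limits exist by (A1), because $v_k(\rho_k-\frac12)^2=v_k/4-j_k$ is continuous. Admissible profiles solve the mean-field equations of [9]. Condition (A1) permits only upward domain walls, and (A2) specifies the permitted boundary layers. Particle-hole symmetry preserves admissibility.

### 3.2. Height functions

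We measure time in units of $L$. Let $N_k(t,i)$ be the number of jumps through bond $i$ of lane $k$ up to time $t$, divided by $L$. Define

$$h^L(t,i/L)=z(t)+N(t,0)-\frac1L\sum_{i'\le i}\eta(t,i'),\qquad \dot z=M\big(z+N(t,0)\big),\quad z(0)=0,$$

and interpolate linearly in space. Put $R[h]=Mh-ax$.

The rescaled particle content of the first $i$ sites changes by $N(t,0)-N(t,i)$ through hopping. Rules 4 and 5 add the drift $M\big(h^L(t,0)-h^L(t,i/L)\big)+ai/L$. The choice of $z$ cancels the term $Mh^L(t,0)$. Hence, at $x=i/L$,

$$h^L(t,x)=h^L(0,x)+N(t,i)+\int_0^tR[h^L](t',x)\,dt'+\text{martingale}.\tag{3}$$

The martingale has jumps of size $1/L$ at rate $O(L)$, so its variance is $O(t/L)$.

The limiting equation will be $\partial_th_k=f_k(-\partial_xh_k)+R_k[h]$, in the following sense. Let $h$ be Lipschitz on bounded time intervals, with *density* $\rho=-\partial_xh\in[0,1]^n$ and *flux* $j=\partial_th-R[h]$.

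- $h$ is a **subsolution** if $j_k\le f_k(\rho_k)$ a.e., and $j_k(t,x)\le C_k(x)$ for $x\in\{0,1\}$ and a.e. $t$.
- $h$ is a **supersolution** if the following holds for all $k$, $t>0$ and $x\in[0,1]$. Suppose $\varphi$ is differentiable at $(t,x)$, with $c=-\partial_x\varphi\in[0,1]$, and $h_k-\varphi$ has a local minimum there among times $\le t$. Then, at that point,
$$\partial_t\varphi-R_k[h]\ge\min\{f_k(c),C_k(x)\}.\tag{4}$$

A **solution** is both. Taking $\varphi=h_k$ at points of differentiability shows that solutions satisfy $j_k=f_k(\rho_k)$ a.e.

**Proposition 1.**

*(a) If $h$ is a subsolution and $\bar h$ a supersolution, then $h_k-\bar h_k\le\max_{l,x}\big(h_l(0,x)-\bar h_l(0,x)\big)^+$ everywhere.*

*(b) If $h^L(0,\cdot)$ converges uniformly in probability to a deterministic function $u$, then $h^L$ converges in probability, uniformly on bounded time intervals, to the unique solution with initial value $u$.*

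Part (b) is proved in Appendix A and part (a) in Appendix B. Every $u=-\int_0^x\rho$ with $\rho\in[0,1]^n$ can be approximated by particle configurations, so a solution starts from each such $u$.

### 3.3. Stationary solutions

**Lemma 2.** *The solution starting from $u=-\int_0^x\rho$ has a time-independent density if and only if $\rho$ is admissible. Its flux is then the current $j$ of $\rho$.*

*Proof.* A solution with time-independent density has the form $h=u(x)+z(t)$, where

$$\dot z-Mz-R[u](x)=f(\rho(x))\quad\text{a.e.}$$

Thus $\dot z-Mz$ is a constant vector $b$, and the flux $j=b-R[u]$ satisfies $j'=M\rho+a$. Conversely, any pair with $j'=M\rho+a$ is the density and flux of

$$h=u+z,\qquad \dot z=Mz+j(0),\quad z(0)=0.\tag{5}$$

This $h$ is a subsolution exactly when the pair is feasible.

For such $h$, every test function in (4) has $\partial_t\varphi\ge\dot z_k$, with equality for test functions $\varphi(x)+z_k(t)$. So (4) reduces to the condition

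$$j_k(x)\ge\min\{f_k(c),C_k(x)\}\quad\text{at local minima of }u_k-\varphi,\ \text{ where } c=-\varphi'(x)\in[0,1].\tag{6}$$

It remains to show that (6) is equivalent to (A1) and (A2) for feasible pairs with $j=f(\rho)$.

Assume (6). If (A1) fails, then $u_k+x/2$ has a negative slope followed by a positive slope inside an interval where $j_k<v_k/4$. It has a local minimum in between, which contradicts (6) with $c=\frac12$. If (A2) fails at an endpoint, then $u_k+x/2$ has a local minimum at that endpoint, and (6) is again violated.

Now assume (A1) and (A2). At an interior minimum we have $\rho_k(x-)\ge c\ge\rho_k(x+)$. By (A1) all three values agree, so $j_k(x)=f_k(c)$. At a minimum at $0$ we have $c\ge\rho_k(0+)$. Either $j_k(0)=C_k(0)$, or $\rho_k(0+)>\frac12$ and therefore $j_k(0)\ge f_k(c)$. The endpoint $1$ is symmetric. ∎

## 4. Stationary densities and partition of the parameter space

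### 4.1. Exactness of the density profiles

**Theorem 3.** *For all parameters there is a smallest admissible profile $\rho^-$ and a largest one $\rho^+$, and the following hold.*

*(a) For $0\le x<y\le1$ and $\varepsilon>0$, the stationary probability of*

$$\int_x^y\rho_k^--\varepsilon\ \le\ \frac1L\sum_{xL<i\le yL}\eta_k(i)\ \le\ \int_x^y\rho_k^++\varepsilon$$

*tends to one as $L\to\infty$.*

*(b) All admissible profiles have the same $j(0)$ and the same $j(1)$, and $j^L(0)\to j(0)$. We write $J=\sum_kj_k(0)$.*

*(c) We have $\rho^-=\rho^+$, except possibly when the model is conservative and*

$$J=J_{\rm IN}=J_{\rm EX}<J_{\rm MC}.\tag{7}$$

*Whenever $\rho^-=\rho^+$, the empirical density therefore converges to the unique admissible profile, and $j^L(\lfloor xL\rfloor)\to j(x)$ uniformly.*

In particular, attachment or detachment on a single lane makes the profile unique for all boundary rates. With $n=1$, this covers the model of [6].

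We first show that low density on all lanes propagates upstream.

**Lemma 4.** *Let the model be conservative and $\rho$ admissible. If, for some $x_0<1$, we have $\rho_k(x_0+)\le\frac12$ for all $k$, then $j_k(0)=C_k(0)$ for all $k$.*

*Proof.* Take $\rho$ right-continuous, and put $g_k=v_k/4-j_k\ge0$ and $Q_k=g_k\mathbf 1\{\rho_k>\frac12\}$. By (A1), the set $\{\rho_k>\frac12\}$ is a countable disjoint union of intervals. Each of them ends at $1$ or at a zero of $g_k$. Integrating $g_k'$ over these intervals gives

$$Q_k(x_0)-Q_k(0)\ge\int_0^{x_0}\mathbf 1\{\rho_k>\tfrac12\}\,g_k'\,dx.$$

Since $g'=-\Lambda\rho$, the sum of the integrands over $k$ is

$$\sum_{k,l:\ \rho_k>1/2\ge\rho_l}\Omega_{kl}(\rho_k-\rho_l)\ge0.$$

Hence $\sum_kQ_k(0)\le\sum_kQ_k(x_0)=0$. No lane has $\rho_k(0+)>\frac12$, and (A2) gives the claim. ∎

*Proof of Theorem 3.*

**Extremal profiles.** Start from the empty lattice. By monotonicity, the process increases stochastically in time. The density of its limit $h$ therefore increases to some profile $\rho^-$.

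The function $h(t_0+t,x)-e^{tM}h(t_0,0)$ is again a solution, with the time-shifted density and flux of $h$. As $t_0\to\infty$, its initial value converges uniformly to $-\int_0^x\rho^-$. By Proposition 1(a), it converges uniformly to the solution with that initial value. This solution consequently has density $\rho^-$ at all times, so $\rho^-$ is admissible by Lemma 2. The full lattice gives $\rho^+$ in the same way.

Every copy of the process lies between the copies started empty and full. For a copy started from an approximation of an admissible profile $\rho$, Proposition 1 and Lemma 2 give $\rho^-\le\rho\le\rho^+$. For a stationary copy we obtain (a), by letting first $L\to\infty$ and then $t\to\infty$.

**Boundary currents.** Put $w=\rho^+-\rho^-\ge0$ and $m=j^+-j^-$, so that $m'=Mw$.

If $j_k^-(0)=C_k(0)$, then $m_k(0)\le0$. Otherwise (A2) gives $\rho_k^+(0+)\ge\rho_k^-(0+)>\frac12$, and again $m_k(0)\le0$. Symmetrically, $m_k(1)\ge0$. On the other hand,

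$$\sum_k\big[m_k(1)-m_k(0)\big]=-\int_0^1\sum_k\kappa_kw_k\,dx\le0.$$

It follows that

$$m(0)=m(1)=0,\qquad \kappa_kw_k=0\ \text{ a.e.}\tag{8}$$

The same argument applies with any admissible profile in place of $\rho^+$.

The entrance rate $v_k\alpha_k(1-\eta_k(1))$ is a decreasing function of the configuration. Hence $j_k^L(0)$ lies between the expectations of $N_k(t_0+1,0)-N_k(t_0,0)$ for the full and the empty initial state. These random variables are bounded in mean square, and their limits are given by (3). As $t_0\to\infty$, the limits tend to $j_k^+(0)$ and $j_k^-(0)$, which agree. This proves (b).

**Uniqueness with attachment or detachment.** By (8), $w_k\equiv0$ for some $k$. Then $m_k\equiv0$, so $0=m_k'=\sum_l\Omega_{kl}w_l$. Thus $w$ vanishes on the neighbouring lanes, and by connectedness on all lanes.

**Uniqueness in the conservative case.** Suppose $w\not\equiv0$, and let $D(x)=\int_0^xw$. By (8), $m=\Lambda D$. Let $x_k$ be the last zero of $D_k$.

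If $\Omega_{kl}>0$ and $x_l<x_k$, then on $(x_l,x_k)$ we have $w_k=0$ and hence $m_k=0$, whereas $(\Lambda D)_k>0$. This is impossible, so all $x_k$ equal a common value $x_0<1$.

Suppose $\rho_k^-(x_0+)>\frac12$ for some $k$. Then, for some $\varepsilon>0$ and a.e. $x$ just to the right of $x_0$,

$$-\Big(\sum_l\Omega_{kl}\Big)D_k\ \le\ m_k=v_k(1-\rho_k^+-\rho_k^-)\,D_k'\ \le\ -\varepsilon D_k'.$$

By Gronwall's inequality $D_k$ vanishes beyond $x_0$, a contradiction. Lemma 4 therefore applies to $\rho^-$ and gives $J=J_{\rm IN}$. Particle-hole symmetry gives $J=J_{\rm EX}$. Finally, $J=J_{\rm MC}$ would force $\rho^\pm\equiv\frac12$. Thus (7) holds.

The uniform convergence of the currents follows by summing (1) and using (a) and (b). ∎

### 4.2. The maximal-flow principle

From now on the model is conservative. Then $\sum_kj_k$ is independent of $x$ for every feasible pair.

**Theorem 5.** *For all boundary rates, including those satisfying (7), the total stationary current converges to*

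$$J=\max\Big\{\sum_kj_k:\ (\rho,j)\text{ is feasible}\Big\}.\tag{9}$$

*Proof.* An admissible profile is feasible and carries the limiting current $J$. Let another feasible pair carry $\tilde J$. Formula (5) turns the two pairs into a solution $h$ and a subsolution $\tilde h$. The columns of $\Lambda$ sum to zero, so $\sum_kh_k$ and $\sum_k\tilde h_k$ grow at rates $J$ and $\tilde J$. Proposition 1(a) gives $\tilde h_k-h_k\le1$ at all times. Hence $\tilde J\le J$. ∎

The constraints (2) are convex, and (9) requires no ansatz for walls or boundary layers. The boundary constraints alone give $J\le\min(J_{\rm IN},J_{\rm EX})$. We call the set of boundary rates where this inequality is strict the **anomalous region**.

By Lemma 4 and its mirror image, the anomalous region is polarized along the whole track. At almost every position, some lane has density above $\frac12$ and another has density below $\frac12$.

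### 4.3. The critical switching rate

Let $n\ge2$ and $v_k=1$. Introduce

$$\sigma_k=\rho_k-\tfrac12,\qquad g_k=\tfrac14-j_k,\qquad p_k=\tfrac12-\alpha_k^{\rm eff},\qquad q_k=\tfrac12-\beta_k^{\rm eff}.$$

Feasibility becomes

$$g'=-\Lambda\sigma,\qquad \sigma_k^2\le\min(g_k,\tfrac14),\qquad g_k(0)\ge p_k^2,\qquad g_k(1)\ge q_k^2.\tag{10}$$

By Theorem 5, $n/4-J$ is the smallest feasible value of $\Delta=\sum_kg_k$. The current is anomalous exactly when this value exceeds

$$\Delta_0=\max\Big(\sum_kp_k^2,\ \sum_kq_k^2\Big).$$

Write $\operatorname{osc}y=\max_ky_k-\min_ky_k$, and define a relaxation length for the switching dynamics by

$$\tau=\max_{y\ \text{nonconstant}}\frac{\operatorname{osc}y}{\operatorname{osc}\Lambda y}.$$

It is finite because the switching graph is connected.

**Theorem 6.** *For every number of lanes and every switching graph, the anomalous region is nonempty if $\tau>4$ and empty if $\tau\le\frac1{16}$.*

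*Proof.* Let $\tau>4$. Choose a maximizer $y^*$, normalized so that $y=\Lambda y^*$ has $\max_k|y_k|=1$. Since $\sum_ky_k=0$, we have $\operatorname{osc}y\ge1$ and thus $\operatorname{osc}y^*\ge\tau$. Take $\frac1{2\tau}<\mu<\frac18$ and set

$$p_k^2=\mu(1+y_k),\qquad q_k^2=\mu(1-y_k).$$

If $\Delta_0=n\mu$ were feasible, all boundary constraints in (10) would be equalities. Then $\Lambda\int_0^1\sigma=2\mu y$, so $\operatorname{osc}\int_0^1\sigma=2\mu\operatorname{osc}y^*>1$. This contradicts $|\sigma_k|\le\frac12$.

For the second claim, consider the doubly stochastic matrix $P=(1-8\tau\Lambda)^{-1}$. Any vector $y$ equals a constant plus $\Lambda\xi$, where $\operatorname{osc}\xi\le\tau\operatorname{osc}y$. The identity $P\Lambda=(P-1)/(8\tau)$ gives

$$\operatorname{osc}Py\le\tfrac14\operatorname{osc}y.\tag{11}$$

Let $y\in[0,\frac14]^n$ be nonconstant, and put $\hat y=Py$ and $\gamma=\operatorname{osc}\hat y>0$. On an interval $0\le x\le\ell=16\tau\sqrt\gamma$, set $\theta=(x/\ell)^2$ and

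$$g=(1-\theta)y+\theta\hat y,\qquad \sigma_k=-\sqrt{\theta/\gamma}\,\big(\hat y_k-\min_l\hat y_l\big).$$

Since $\hat y-y=8\tau\Lambda\hat y$, we have $g'=-\Lambda\sigma$. Moreover $\sigma_k^2\le\theta\hat y_k\le g_k\le\frac14$. This path therefore joins $y$ to $Py$ within the bulk constraints of (10).

Iterating and using (11), we join $y$ to the constant vector with the same sum in total length at most

$$16\tau\sum_{\nu\ge1}2^{-\nu-1}=8\tau.$$

A path can be reversed by changing the sign of $\sigma$, and prolonged by taking $\sigma=0$. If $16\tau\le1$, any two vectors in $[0,\frac14]^n$ with equal sums can thus be joined in length one. Choose them with sum $\Delta_0$, dominating $(p_k^2)$ and $(q_k^2)$ respectively. Then $\Delta_0$ is feasible. ∎

Now scale all switching rates by a common factor $\Omega$, so that $\tau=\tau_1/\Omega$. An increase of $\Omega$ can be compensated in (10) by a decrease of $\sigma$. Hence $J$ is nondecreasing in $\Omega$, and the anomalous region disappears at a critical rate satisfying

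$$\tau_1/4\le\Omega_C\le16\,\tau_1.$$

As an example, arrange $n\ge3$ lanes on a ring with nearest-neighbour rate $\Omega$, as on a microtubule. The slowest Fourier mode gives $\tau_1\ge n^2/(4\pi^2)$. Summing the second differences twice, each time over at most $n/2$ lanes, gives $\tau_1\le n^2/4$. The critical rate is therefore of order $n^2$.

## 5. The two-lane phase diagram

### 5.1. The anomalous region and its current

We now specialize to the model of [9], with $\Omega_{12}=\Omega$. For $\max(p^2,q^2)\le\Delta<p^2+q^2$, define

$$T(\Delta;p,q)=\int_{\Delta-p^2}^{q^2}\frac{dg}{\sqrt g+\sqrt{\Delta-g}},$$

and put $T=0$ for $\Delta\ge p^2+q^2$. This function is continuous in $\Delta$ and strictly decreasing until it vanishes. The substitution $y=(\sqrt g-\sqrt{\Delta-g})/\sqrt\Delta$ yields

$$T=\sqrt\Delta\left[\Phi\Big(\frac{p-\sqrt{\Delta-p^2}}{\sqrt\Delta}\Big)+\Phi\Big(\frac{q-\sqrt{\Delta-q^2}}{\sqrt\Delta}\Big)\right],\qquad \Phi(y)=y-\frac1{\sqrt2}\operatorname{artanh}\frac y{\sqrt2}.\tag{12}$$

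An equivalent quadrature appears in the appendix of [9]. Label the lanes so that $p_2^2+q_1^2\ge p_1^2+q_2^2$, and set $\Omega_0=T(\Delta_0;p_2,q_1)$.

**Theorem 7.**

*(a) If $\Omega\ge\Omega_0$, then $J=\min(J_{\rm IN},J_{\rm EX})$.*

*(b) If $\Omega<\Omega_0$, the current is anomalous. It is the unique root, with $\frac12-J>\Delta_0$, of*

$$T\big(\tfrac12-J;\,p_2,q_1\big)=\Omega.\tag{13}$$

*(c) An admissible profile has one lane above and the other below density $\frac12$ throughout $(0,1)$ if and only if $\Omega\le\Omega_0$.*

*(d) The anomalous region is nonempty if and only if*

$$\Omega<\Omega_C=\Phi(1)=1-\frac{\ln(1+\sqrt2)}{\sqrt2}.$$

*Proof.* Fix $\Delta\ge\Delta_0$ and write $g_1=g$, $g_2=\Delta-g$. By (10), $g$ must travel from $[p_1^2,\Delta-p_2^2]$ to $[q_1^2,\Delta-q_2^2]$ in unit length, with

$$g'=\Omega(\sigma_1-\sigma_2)\le\Omega\big(\sqrt g+\sqrt{\Delta-g}\big).\tag{14}$$

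Our labelling implies $p_1^2+q_2^2\le\Delta_0$. So the two intervals either meet, in which case a constant path is feasible, or they are separated by the gap $(\Delta-p_2^2,q_1^2)$.

On this gap both $g$ and $\Delta-g$ are below $\frac14$. Equality in (14) is therefore attainable, and it requires $\sigma_1=\sqrt g$ and $\sigma_2=-\sqrt{\Delta-g}$. Thus $\Delta$ is feasible exactly when $T(\Delta;p_2,q_1)\le\Omega$. Theorem 5 now gives (a) and (b).

If $\Omega\le\Omega_0$, the optimal $\Delta$ satisfies $T=\Omega$. The only feasible path then crosses the gap at full speed, so $\rho_1>\frac12>\rho_2$ on $(0,1)$. Conversely, suppose lane $k$ is above and lane $l$ below $\frac12$ throughout. Condition (A2) gives $g_l(0)=p_l^2$ and $g_k(1)=q_k^2$. Integration gives $T(\Delta;p_l,q_k)=\Omega>0$. This forces $(k,l)=(1,2)$ and $\Omega\le\Omega_0$, which proves (c).

Finally, $\Phi$ is increasing on $[-1,1]$. By (12) and the monotonicity of $T$,

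$$T(\Delta;p,q)\le T\big(\max(p,q)^2;p,q\big)\le2\max(p,q)\,\Phi(1)<\Phi(1).$$

The value $\Phi(1)$ is approached by $\Omega_0$ when $p_1=q_2=0$ and $p_2=q_1\uparrow\frac12$. This proves (d). ∎

The constant $\Omega_C$ was found in [9] as the rate above which a certain phase boundary ceases to exist. Theorem 7 shows that the entire phase behind this boundary, with one dense and one dilute lane, carries an anomalous current. The anomaly is thus not confined to the vicinity of multicritical points.

The deviation can be large. Take $\alpha_1=\beta_2=\frac12$ and $\alpha_2=\beta_1=\varepsilon$, with $\varepsilon$ and $\Omega$ small. The integrand of $T$ is at least one, so (13) gives $J\le\Omega+2\varepsilon$. Both boundary capacities exceed $\frac14$.

### 5.2. The localized domain wall

Let $J_{\rm IN}<J_{\rm EX}$ and $\Omega>\Omega_0$, so that $\Delta=p_1^2+p_2^2$. The case $J_{\rm IN}>J_{\rm EX}$ follows by symmetry. By Theorem 3 it suffices to exhibit one admissible profile, and the construction of [9] provides it.

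Let $g^{\rm left}$ solve

$$g'=\Omega\big(\sqrt{\Delta-g}-\sqrt g\big),\qquad g(0)=p_1^2.$$

It describes two dilute lanes and moves monotonically towards $\Delta/2$. If $q_1^2\le g^{\rm left}(1)\le\Delta-q_2^2$, this profile is admissible and there is no wall.

Otherwise, relabel the lanes if necessary so that $g^{\rm left}(1)<q_1^2$. The inequality $T(\Delta;p_2,q_1)<\Omega$ holds for either labelling. Let $g^{\rm right}$ solve (14) with equality, backwards from $g(1)=q_1^2$. Either it reaches zero at some $x>0$, or $T<\Omega$ gives $g^{\rm right}(0)<p_1^2$. In both cases it meets $g^{\rm left}$ at a point $x_w\in(0,1)$.

Joining the two branches at $x_w$ gives

$$\rho_1=\tfrac12+\operatorname{sgn}(x-x_w)\sqrt g,\qquad \rho_2=\tfrac12-\sqrt{\Delta-g}.$$

The only jump is upward. Both entrances and the exit of lane 1 operate at capacity. Lane 2 is dilute at its exit and below capacity there, because $\Delta-q_1^2>q_2^2$. The profile is therefore admissible, and the stationary particle density converges to it. This proves the polarization phenomenon of [8,9], including the position of the wall.

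## 6. Conclusions

We have proved that the mean-field profiles of exclusion processes with rare symmetric lane switching are exact in large systems, away from coexistence. The result holds for any number of lanes and allows attachment and detachment. In the conservative case, the current is the largest flow compatible with the balance equations and the local capacities. It is anomalous when switching is too slow to transfer the flow from the lanes where it can enter to those where it can leave.

Two questions are not settled here. On the coexistence set (7) we obtain the current and the extremal profiles, but not the distribution of the delocalized walls studied in [10]. Asymmetric switching makes the balance equation (1) nonlinear, and the height construction of Section 3.2 then no longer applies.

## Appendix A. Convergence of the height functions

We prove Proposition 1(b). Below, $o(1)$ denotes a term that vanishes in probability as $L\to\infty$.

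The functions $h^L$ are 1-Lipschitz in $x$. Their time increments are bounded by rescaled Poisson counts and by the increments of $z$. They are therefore tight, and on each bounded time interval every subsequential limit $h$ is Lipschitz with a deterministic constant. By Proposition 1(a), it suffices to show that $h$ is almost surely a solution.

### A.1. Three local bounds

Fix a lane $k$ and $V>v_k$. Let $I=[x-V\delta,x+V\delta]\cap[0,1]$, with $\delta$ so small that $I$ contains no endpoint of $[0,1]$ except possibly $x$ itself. Put $R=R_k[h](t,x)$ and $W_r(y)=\min\{-ry,-(1-r)y\}$.

For $0<x<1$ and $c\in[0,1]$, we claim

$$h_k(t+\delta,x)\le\max_{y\in I}\big[h_k(t,y)+c(y-x)\big]+\delta\big(f_k(c)+R\big)+O(\delta^2).\tag{A.1}$$

For $0\le x\le1$ and $r\in[0,\frac12]$ with $f_k(r)\le C_k(x)$, we claim

$$h_k(t+\delta,x)\ge\min_{y\in I}\big[h_k(t,y)-W_r(y-x)\big]+\delta\big(f_k(r)+R\big)-O(\delta^2).\tag{A.2}$$

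For $x\in\{0,1\}$, we claim

$$h_k(t+\delta,x)-h_k(t,x)-\int_t^{t+\delta}R_k[h](t',x)\,dt'\le\delta\,C_k(x).\tag{A.3}$$

These bounds imply that $h$ is a solution. At a point of differentiability, (A.1) with $c=\rho_k$ gives $j_k\le f_k(\rho_k)$. Together with (A.3), this makes $h$ a subsolution.

For a test function as in (4), choose $r\le\frac12$ with $f_k(r)=\min\{f_k(c),C_k(x)\}$. Then $r\le c\le1-r$, so for $y\in I$,

$$h_k(t-\delta,y)\ge h_k(t,x)-\delta\,\partial_t\varphi+W_r(y-x)-o(\delta).$$

Applying (A.2) from time $t-\delta$ and letting $\delta\to0$ gives (4).

It is enough to prove each bound for fixed parameters. The bounds then hold almost surely on a countable dense set of parameters, and by continuity for all of them.

### A.2. Comparison in a window

Let $i_0$ be the leftmost bond of the window $LI$. On this window define the integer heights

$$H(t',i)=LN_k(t',i_0)-\sum_{i_0<i'\le i}\eta_k(t',i').$$

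The difference $h_k^L-H/L$ is independent of $i$. By (3), it increases during $[t,t+\delta]$ by $\delta R_k[h^L](t,x)+O(\delta^2)+o(1)$.

The clocks of a bulk bond, the entrance and the exit act, respectively, by

$$H(i)\leftarrow\min\{H(i-1),H(i+1)+1\},\qquad H(0)\leftarrow H(1)+1,\qquad H(L)\leftarrow H(L-1).$$

These maps preserve order and never lower a height. They commute with adding constants and with taking the minimum of two height functions.

An event of rule 4 or 5 inside the window changes $H$ by at most one at each bond. Such events outside the window do not affect $H$. The number of them inside the window during $[t,t+\delta]$ is $L\big(O(\delta^2)+o(1)\big)$.

Suppose another height function $G$ follows the same bulk clocks, and $H-G$ is initially bounded above or below by a constant. At each end of the window other than bond $0$ or $L$, discard the outermost bond whenever its clock rings. On the remaining bonds, all bulk updates preserve the bound. Each end advances by $(v_k\delta+o(1))L$ bonds, so it does not reach $xL$ with probability tending to one.

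The bound therefore persists at $xL$, up to an error $L\big(O(\delta^2)+o(1)\big)$, provided that any entrance or exit updates in the window also preserve it.

### A.3. The comparison processes

The Bernoulli product measure of density $c$ is stationary for a single TASEP with hopping rate $v_k$, entrance rate $v_kc$ and exit rate $v_k(1-c)$ [2,3]. Start such a process at time $t$, driven by the bulk clocks of lane $k$. Let $G^c$ be its height, normalized to vanish at bond $\lfloor xL\rfloor$ at that time. Then, uniformly in $y$ and in $0\le t'\le\delta$,

$$G^c(t,\lfloor yL\rfloor)/L=-c(y-x)+o(1),\qquad G^c(t+t',\lfloor xL\rfloor)/L=f_k(c)\,t'+o(1).\tag{A.4}$$

The first relation is the law of large numbers. For the second, stationarity implies that the jump counts of different bonds differ by $O(\sqrt L)$ in root mean square. Their spatial average, divided by $L$, is a vanishing martingale plus the time integral of the empirical jump rate. That rate concentrates at $f_k(c)$ under the product measure. Uniformity follows because the counts increase with time.

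*Proof of (A.1).* Apply the window comparison with $G=G^c$.

*Proof of (A.2).* For $0<x<1$, use $G=\min(G^r,G^{1-r})$. By (A.4), its initial shape is $W_r$ and it grows at $xL$ with speed $f_k(r)$.

For $x=0$, use $G=\min(G^r,G^{1-r}+\lceil\varepsilon L\rceil)$. The hypothesis $f_k(r)\le C_k(0)$ gives $r\le\alpha_k$, so the entrance clock of $G^r$ can be obtained by thinning that of lane $k$. When it rings, $H(0)$ becomes $H(1)+1$, while always $G(0)\le G(1)+1$. The lower bound on $H-G$ is thus preserved. Other rings of the true entrance clock can only raise $H$.

The process $G^{1-r}$ has an independent entrance clock. By (A.4), with probability tending to one, $G^r(0)<G^{1-r}(0)+\lceil\varepsilon L\rceil$ throughout the time interval. On this event that clock never changes $G$. We obtain (A.2) with an additional error $\varepsilon$, and let $\varepsilon\to0$.

For $x=1$, the same argument applies to $G=\min(G^r+\lceil\varepsilon L\rceil,G^{1-r})$. Now $r\le\beta_k$, and the exit clock of $G^{1-r}$ is obtained by thinning.

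*Proof of (A.3).* Let $G$ be the height of a TASEP on a fixed number $\ell$ of sites, driven by the clocks of bonds $0,\dots,\ell$. The clock of bond $\ell$ serves as its exit clock. Its exit update dominates the true update at that bond. An upper bound on $H-G$ therefore persists, up to the $o(L)$ events of rules 4 and 5 on these $\ell$ sites.

By the ergodic theorem,

$$N_k(t+\delta,0)-N_k(t,0)\le\delta J_\ell+o(1),$$

where $J_\ell$ is the stationary current of the finite TASEP. We use the classical result [3] that, for hopping rate $1$ and boundary rates $\alpha,\beta>0$, this current converges as $\ell\to\infty$ to $c(1-c)$, where $c=\min(\alpha,\beta,\frac12)$. Here $\beta=1$ and time is scaled by $v_k$, so $J_\ell\to C_k(0)$.

Equation (3) now gives (A.3) at $x=0$. Particle-hole symmetry gives the corresponding bound on the exit count, and hence (A.3) at $x=1$. ∎

## Appendix B. The comparison principle

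We prove Proposition 1(a). Subtracting the same nonnegative constant from all $h_k$ preserves the subsolution property, because $\kappa_k\ge0$. We may therefore assume $h\le\bar h$ at $t=0$. Fix a bounded time interval and $\gamma>0$.

First mollify $h$ forward in time, obtaining $h^*$ with $|h^*-h|\le\gamma/2$. Since $R$ is affine and $f_k$ is concave, $h^*$ is a subsolution by Jensen's inequality. Its time derivative is jointly continuous, so its boundary inequalities hold at every time.

Next let $\chi$ be a smooth probability density with compact support in $(0,1)$, and put

$$\varphi(t,x)=\int_0^1h^*\big(t,(1-\varepsilon)x+\varepsilon y\big)\,\chi(y)\,dy.$$

Then $\varphi$ is $C^1$ up to the boundary, and $-\partial_x\varphi\in[0,1]^n$. Jensen's inequality gives the bulk subsolution inequality everywhere, up to $O(\varepsilon)$. Moreover $\varphi\to h^*$ and $\partial_t\varphi\to\partial_th^*$ uniformly as $\varepsilon\to0$. For small $\varepsilon$ we thus have $|\varphi-h|\le\gamma$ and, for all $x\in[0,1]$,

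$$\partial_t\varphi_k-R_k[\varphi]\le\min\{f_k(-\partial_x\varphi_k),C_k(x)\}+\gamma.\tag{B.1}$$

The functions $\bar h_k-\varphi_k+2\gamma(1+t)$ are initially positive. Suppose the first zero occurs at $(t,x)$ in component $k$. Apply (4) with the test function $\varphi_k-2\gamma(1+t)$ and compare with (B.1). This gives

$$\big(M(\bar h-\varphi)\big)_k\le-\gamma.$$

At this point, however, $(\bar h-\varphi)_k$ is negative and is the smallest component of $\bar h-\varphi$. Both $\big(\Lambda(\bar h-\varphi)\big)_k$ and $-\kappa_k(\bar h-\varphi)_k$ are therefore nonnegative, a contradiction.

Hence $h\le\bar h+\gamma(3+2t)$, and letting $\gamma\to0$ completes the proof. ∎

## References

[1] J. Krug, Phys. Rev. Lett. **67**, 1882 (1991).

[2] T. M. Liggett, Trans. Amer. Math. Soc. **213**, 237 (1975).

[3] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993).

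[4] V. Popkov and G. M. Schütz, Europhys. Lett. **48**, 257 (1999).

[5] C. Bahadoran, Commun. Math. Phys. **310**, 1 (2012).

[6] A. Parmeggiani, T. Franosch and E. Frey, Phys. Rev. Lett. **90**, 086601 (2003).

[7] V. Popkov, A. Rákos, R. D. Willmann, A. B. Kolomeisky and G. M. Schütz, Phys. Rev. E **67**, 066117 (2003).

[8] T. Reichenbach, T. Franosch and E. Frey, Phys. Rev. Lett. **97**, 050603 (2006).

[9] T. Reichenbach, E. Frey and T. Franosch, New J. Phys. **9**, 159 (2007); arXiv:cond-mat/0702022.

[10] T. Reichenbach, T. Franosch and E. Frey, arXiv:0801.4394 (2008).

[11] R. Juhász, arXiv:cond-mat/0703375 (2007).

[12] Y.-Q. Wang, R. Jiang, A. B. Kolomeisky and M.-B. Hu, arXiv:1404.6958 (2014).

[13] A. I. Curatolo, M. R. Evans, Y. Kafri and J. Tailleur, arXiv:1510.04150 (2015).

[14] L. Xu and L. Zhao, arXiv:2402.11921 (2024).

[15] G. Amir, C. Bahadoran, O. Busani and E. Saada, arXiv:2501.19355 (2025).

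[16] H. Engler and S. M. Lenhart, Proc. London Math. Soc. **63**, 212 (1991).

[17] A. Davini and M. Zavidovique, arXiv:1211.1245 (2012).

[18] C. Imbert and R. Monneau, Ann. Sci. Éc. Norm. Supér. **50**, 357 (2017).

[19] G. Barles and P. E. Souganidis, Asymptotic Anal. **4**, 271 (1991).

[20] T. Seppäläinen, Ann. Probab. **27**, 361 (1999).

[21] F. Rezakhanlou, Ann. Probab. **29**, 1329 (2001).
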